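\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}

\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ph{\varphi}
\def\p{\partial}
\def\Lie{\mathcal L}
\def\R{\mathbb R}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Uniqueness of the Fisher--Rao metric]
{An elementary proof of the uniqueness of the Fisher--Rao metric on smooth densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fisher--Rao metric; invariant bilinear forms; divergence free vector fields; Poisson bracket}
\subjclass[2020]{Primary 58B20, 58D15}

\begin{abstract}
Bauer, Bruveris and Michor classified the diffeomorphism invariant bilinear forms on the space of smooth positive densities of a closed connected manifold of dimension at least two. We prove their theorem without distribution theory, by inserting coordinate functions into one identity for a local Poisson bracket.
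\end{abstract}

\maketitle

\subsection*{Introduction}
\v{C}encov \cite{Cen1982} characterized Fisher's information metric on finite sample spaces by its invariance properties. Ay, Jost, L\^e and Schwachh\"ofer \cite{AJLS2015} did the same on general sample spaces, using invariance under sufficient statistics. When the sample space is a manifold, diffeomorphisms already suffice, as Bauer, Bruveris and Michor showed:

\begin{theorem*}[\cite{BBM2016}]
If $M$ is a closed connected manifold with $\dim M\ge 2$, then the positive multiples of the Fisher--Rao metric are the only smooth $\Diff(M)$-invariant weak Riemannian metrics on the space $\Prob(M)$ of smooth positive probability densities.
\end{theorem*}

They deduce this from a classification of invariant bilinear forms, the Main Theorem below; see also the sketch in \cite[Theorem 5.10]{KMM2024}. The difficulty is to determine the bilinear forms $B$ on $C^\infty(M)$ that are invariant under divergence free vector fields. In \cite{BBM2016} one passes to an orientable manifold, represents $B$ by its Schwartz kernel, and shows that the kernel is constant off the diagonal. The structure theorem for distributions supported on the diagonal turns the remainder into a differential operator with distributional coefficients. One then shows that these coefficients are constant, and finally that the operator has order zero.

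The proof given here needs none of these stages. Any two coordinates of a volume preserving chart define a Poisson bracket, and invariance gives
\[
B(\{f,k\},g)=B(f,\{k,g\}).
\]
A partial derivative is a bracket with a coordinate function. So this identity reduces the computation of $B$ to the case where the first argument is a coordinate function, and it also settles that case. The computation, steps \thetag{3} and \thetag{4} below, takes a few lines. Its only other ingredient is the Poincar\'e lemma with compact supports, and Moser's theorem then compares different densities. We include the short standard proofs of both.

We take from \cite{BBM2016} the use of these two facts, the volume preserving charts, and the passage to compactly supported divergence free fields. Writing derivatives as brackets with coordinates is a classical way to find the commutator ideal of a Poisson algebra; for that ideal see \cite{ALD1974}. Janssens and Wang \cite[Section 2.2]{JW2026} recently used the same invariance identity to classify the continuous invariant forms on the Poisson algebra of $S^2$. Their argument, by Schur's lemma and induction over spherical harmonics, depends on the rotational symmetry of the sphere.

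\subsection*{The space of densities}
Throughout, $M$ is a closed (compact, without boundary) connected manifold of dimension $m$, which need not be orientable. A density is a smooth section of the line bundle $\Vol(M)$; in a chart it reads $r\,|du^1\wedge\dots\wedge du^m|$ with a smooth function $r$. The positive densities form an open subset $\Dens_+(M)$ of the Fr\'echet space $\Gamma(\Vol(M))$. We write $\mu(M)=\int_M\mu$. The submanifold $\Prob(M)$ is given by $\mu(M)=1$, and its tangent vectors are the densities of integral zero.

Let $\mu\in\Dens_+(M)$. By a \emph{box} for $\mu$ we mean a nonempty open set $Q\subset M$ together with a chart $(U,u)$ such that
\[
\overline Q\subset U,\qquad u(Q)=I^m\text{ for an open interval }I,\qquad
\mu|U=|du^1\wedge\dots\wedge du^m|.
\]
We then write $\p_i=\p/\p u^i$, and we extend functions in $C_c^\infty(U)$ to $M$ by zero. Every point lies in a box: if $\mu=r\,|dy^1\wedge\dots\wedge dy^m|$ in a chart centered at the point, replace $y^1$ by $\int_0^{y^1}r(s,y^2,\dots,y^m)\,ds$ and take a small cube. Since $M$ is connected, any two boxes are joined by a finite chain of boxes in which consecutive members meet.

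\subsection*{The Fisher--Rao metric}
A bilinear form $G$ on $\Dens_+(M)$ assigns to each $\mu$ a bilinear form $G_\mu$ on $\Gamma(\Vol(M))$, not necessarily symmetric. It is \emph{invariant} if
\[
G_{\ph^*\mu}(\ph^*\al,\ph^*\be)=G_\mu(\al,\be)\qquad\text{for all }\ph\in\Diff(M).
\]
By the change of variables formula, $\int_M\al\cdot\int_M\be$ is invariant, and so is
\[
G^{\mathrm{FR}}_\mu(\al,\be)=\int_M\frac\al\mu\,\frac\be\mu\,\mu ,
\]
whose restriction to $\Prob(M)$ is the Fisher--Rao metric.

\begin{maintheorem*}[\cite{BBM2016}]
Let $M$ be closed and connected, with $m\ge2$, and let $G$ be an invariant bilinear form on $\Dens_+(M)$ such that each $G_\mu$ is bounded. Then there are functions $C_1,C_2:(0,\infty)\to\R$ with
\[
G_\mu(\al,\be)=C_1(\mu(M))\int_M\frac\al\mu\,\frac\be\mu\,\mu
+C_2(\mu(M))\int_M\al\cdot\int_M\be .
\]
If $G$ is smooth, then so are $C_1$ and $C_2$.
\end{maintheorem*}

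The preprint version of \cite{BBM2016} calls $C_1$ and $C_2$ constants. They have to be allowed to depend on the total volume, since the right hand side is invariant for any two functions; the theorem is restated in this way in \cite{BM2019}. Connectedness is used in the proof in \cite{BBM2016} as well, and the last section shows that it is necessary.

To obtain the theorem of the introduction, pull an invariant metric on $\Prob(M)$ back to $\Dens_+(M)$ by the equivariant retraction $\mu\mapsto\mu/\mu(M)$. Apply the Main Theorem and restrict to $\Prob(M)$ again. The second term vanishes there, which leaves $C_1(1)\,G^{\mathrm{FR}}$.

\subsection*{Proof of the Main Theorem}
In steps \thetag{1}--\thetag{5} we fix $\mu\in\Dens_+(M)$, use boxes for $\mu$, and put
\[
B(f,g)=G_\mu(f\mu,g\mu),\qquad f,g\in C^\infty(M).
\]
We begin with the Poincar\'e lemma.

\medskip
\noindent\thetag{1} {\em Let $f\in C^\infty(M)$ satisfy $\int_Mf\mu=0$.

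{\rm(a)} If $f\in C_c^\infty(Q)$ for a box $Q$, then $f=\sum_j\p_jh_j$ with $h_j\in C_c^\infty(Q)$.

{\rm(b)} In general, $f$ is a finite sum of functions $\p_jh$ with $h\in C_c^\infty(Q)$, for various boxes $Q$.}

\smallskip
For (a), choose $\rho\in C_c^\infty(I)$ of integral $1$, and put $f_0=f$ and $f_j=\rho(u^j)\int_If_{j-1}\,du^j$ for $1\le j\le m$. The function $f_{j-1}-f_j\in C_c^\infty(Q)$ has integral zero on each line in the direction $u^j$, so it has a primitive $h_j\in C_c^\infty(Q)$ in this direction. Now sum over $j$ and note that $f_m=\rho(u^1)\cdots\rho(u^m)\int_Mf\mu=0$.

For (b), compute modulo the span of all the functions $\p_jh$. By (a), each box $Q$ has a class $e_Q$ such that every $g\in C_c^\infty(Q)$ has class $(\int_Mg\mu)\,e_Q$. Taking $g$ supported in $Q\cap Q'$ shows that $e_Q=e_{Q'}$ whenever $Q$ and $Q'$ meet. Thus all $e_Q$ equal one class $e$, and by a partition of unity $f$ has class $(\int_Mf\mu)\,e=0$.

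\medskip
For the next three steps fix a box $Q$, with chart $(U,u)$. Given two indices $i\ne j$, put
\[
\{f,g\}=\p_if\,\p_jg-\p_jf\,\p_ig=\p_i(f\,\p_jg)-\p_j(f\,\p_ig).
\]
We use this bracket only when $f$ or $g$ lies in $C_c^\infty(U)$, so that the result does too. Choose $x^1,\dots,x^m\in C_c^\infty(U)$ which agree with $u^1,\dots,u^m$ on $Q$. Then
\[
\{x^i,h\}=\p_jh,\qquad \{x^j,h\}=-\p_ih\qquad\text{for }h\in C_c^\infty(Q).
\]

\medskip
\noindent\thetag{2} {\em For $k\in C_c^\infty(U)$ and $f,g\in C^\infty(M)$ we have $B(\{f,k\},g)=B(f,\{k,g\})$.}

\smallskip
The vector field $X=(\p_ik)\,\p_j-(\p_jk)\,\p_i$ has compact support in $U$ and divergence zero. Its flow $\ph_t$ therefore preserves $\mu$, so that $B(f\circ\ph_t,g\circ\ph_t)=B(f,g)$. A bounded bilinear form on a Fr\'echet space is continuous, so we may differentiate at $t=0$ and get $B(Xf,g)+B(f,Xg)=0$. Here $Xf=-\{f,k\}$ and $Xg=\{k,g\}$.

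\medskip
\noindent\thetag{3} {\em There is a constant $a_Q$ such that, for all indices $i,j$ and all $h\in C_c^\infty(Q)$,}
\[
B(x^i,\p_jh)=-a_Q\,\delta_{ij}\int_Mh\mu .
\]

For $i\ne j$, \thetag{2} and the skew symmetry of the bracket give
\begin{align*}
B(x^i,\p_jh)&=B(\{x^i,x^i\},h)=0,\\
B(x^i,\p_ih)&=-B(\{x^i,x^j\},h)=B(\{x^j,x^i\},h)=B(x^j,\p_jh).
\end{align*}
By the second line, the linear functional $\la(h)=B(x^i,\p_ih)$ on $C_c^\infty(Q)$ does not depend on $i$. Given $j$, we can choose $i\neq j$ because $m\ge2$, and the first line yields $\la(\p_jh)=B(x^i,\p_j\p_ih)=0$. By \thetag{1a}, $\la$ vanishes on all functions of integral zero, so it is a multiple of the integral.

\medskip
\noindent\thetag{4} {\em If $f\in C_c^\infty(Q)$ and $\int_Mf\mu=0$, then $B(f,g)=a_Q\int_Mfg\,\mu$ for all $g\in C^\infty(M)$.}

\smallskip
By \thetag{1a} we may assume that $f=\p_jh$ with $h\in C_c^\infty(Q)$. Choose $i\ne j$. Using \thetag{2}, then \thetag{3}, and then integration by parts, we get
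\begin{align*}
B(\p_jh,g)&=B(\{x^i,h\},g)=B(x^i,\{h,g\})\\
&=B\bigl(x^i,\p_i(h\,\p_jg)\bigr)-B\bigl(x^i,\p_j(h\,\p_ig)\bigr)\\
&=-a_Q\int_Mh\,(\p_jg)\,\mu=a_Q\int_M(\p_jh)\,g\,\mu .
\end{align*}

\medskip
\noindent\thetag{5} {\em There are constants $a,b$ such that, for all $f,g\in C^\infty(M)$,}
\[
B(f,g)=a\int_Mfg\,\mu+b\int_Mf\mu\cdot\int_Mg\mu .
\]

If two boxes $Q,Q'$ meet, apply \thetag{4} to a function $f=g\ne0$ of integral zero supported in $Q\cap Q'$. This gives $a_Q=a_{Q'}$, so all $a_Q$ equal one constant $a$. Put $R(f,g)=B(f,g)-a\int_Mfg\,\mu$. By \thetag{4} and \thetag{1b}, $R(f,g)=0$ whenever $\int_Mf\mu=0$. Also, in every box \thetag{2} gives $B(1,\p_jh)=B(\{1,x^i\},h)=0$, where $i\ne j$. So by \thetag{1b} again, $R(1,g)=0$ whenever $\int_Mg\mu=0$. Writing $\bar f=\int_Mf\mu/\mu(M)$ for the mean value, we conclude that
\[
R(f,g)=\bar f\,R(1,g)=\bar f\,\bar g\,R(1,1).
\]
This is \thetag{5}, with $b=R(1,1)/\mu(M)^2$.

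We now have the asserted formula at each single density. To compare different densities we use the theorem of Moser \cite{Mos1965}, and we recall his argument.

\medskip
\noindent\thetag{6} {\em If $\mu,\nu\in\Dens_+(M)$ and $\mu(M)=\nu(M)$, then $\ph^*\nu=\mu$ for some $\ph\in\Diff(M)$.}

\smallskip
Apply \thetag{1b} to $(\mu-\nu)/\mu$. Since $(\p_jh)\mu=\Lie_{h\p_j}\mu$, we obtain a vector field $Y$ with $\Lie_Y\mu=\mu-\nu$. For $0\le t\le1$ put $\mu_t=(1-t)\mu+t\nu$ and $Y_t=(\mu/\mu_t)Y$. Then $\Lie_{Y_t}\mu_t=\Lie_Y\mu=-\frac{d}{dt}\mu_t$. Hence the flow $\ph_t$ of $Y_t$ satisfies $\frac d{dt}\ph_t^*\mu_t=0$, and $\ph_1^*\nu=\mu$.

\medskip
To finish, fix $\omega\in\Prob(M)$, and for $c>0$ let $C_1(c),C_2(c)$ be the constants $a,b$ of \thetag{5} at the density $c\,\omega$. The two sides of the formula in the Main Theorem are invariant, and they agree at every $c\,\omega$. By \thetag{6} they agree everywhere. If $\al$ is a density with $\int_M\al=0$ and $G^{\mathrm{FR}}_\omega(\al,\al)=1$, then
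\[
C_1(c)=c\,G_{c\omega}(\al,\al),\qquad
C_2(c)=G_{c\omega}(\omega,\omega)-G_{c\omega}(\al,\al),
\]
so $C_1$ and $C_2$ are smooth if $G$ is. \qed

\subsection*{The circle and disconnected manifolds}
The dimension enters through the choice of two different indices, and on $S^1$ the theorem fails. For $\mu=r\,|d\theta|$ put $D_\mu=r^{-1}\p_\theta$. Diffeomorphisms respect this vector field up to sign, so
\[
G^{\mathrm{FR}}_\mu(\al,\be)+\int_{S^1}D_\mu\Bigl(\frac\al\mu\Bigr)\,D_\mu\Bigl(\frac\be\mu\Bigr)\,\mu
\]
is another invariant metric. Up to a factor it is one of the Sobolev metrics given in \cite{BBM2016}.

Connectedness enters through the chains of boxes in \thetag{1b} and \thetag{5}, and it cannot be dropped either. Every diffeomorphism of the disjoint union of a $2$-sphere and a $2$-torus preserves both components. Giving the components different positive weights in the integral that defines $G^{\mathrm{FR}}$ thus produces an invariant metric which is not a multiple of $G^{\mathrm{FR}}$.

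\end{document}
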